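\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\mass}{\mathfrak m}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Weighted almost sure limit theorems for circle rotations and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a function of bounded variation on the circle with mean zero and at least one jump, and let $S_n=f(\alpha)+\dots+f(n\alpha)$. We determine the Hardy field weights for which $S_n/\log n$ has a limit distribution in $n$ for almost every fixed $\alpha$. The limit is a Cauchy law, and the weights $1/(n\log n)$ qualify. This gives an almost sure form of Kesten's theorem, valid for each starting point.
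\end{abstract}

\maketitle

\section{Introduction}

Our aim is to obtain a version of Kesten's limit theorem (Theorem \ref{kesten} below) that holds along a single orbit of a single typical rotation, and to decide which weighted averages admit such a version.

Let $\T=\R/\Z$, and let $BV_0$ be the space of real functions on $\T$ with bounded variation and integral zero. For $f\in BV_0$ put
\[ S_n=S_n(f,\alpha)=\sum_{k=1}^n f(k\alpha). \]
An arbitrary starting point $x$ is covered by passing to $f(x+\cdot)$. The basic examples are $\{y\}-\frac12$ and $1_{[0,t)}(\{y\})-t$, $0<t<1$. For the second one, $S_n$ is the local discrepancy of the sequence $(k\alpha)$. We denote by $\mathfrak C_\sigma$ the Cauchy law with characteristic function $e^{-\sigma|\xi|}$.

\begin{Theorem}[Kesten \cite{Ke}]\label{kesten}
Let $f$ be one of the two functions above, and let $(\alpha,x)$ be uniformly distributed on $\T^2$. Then $\frac1{\log n}\sum_{k=1}^n f(x+k\alpha)$ converges in law to $\mathfrak C_\sigma$ for some $\sigma>0$.
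\end{Theorem}

See \cite{DF} for a multidimensional analogue. One may instead fix $\alpha$ and $x$ and choose the time $n$ at random from $\{1,\dots,N\}$. Beck \cite{Be} found Gaussian limits of this kind for quadratic irrationals, and Bromberg and Ulcigrai \cite{BU} found them for badly approximable $\alpha$. These $\alpha$ form a null set. For typical $\alpha$ the known results are negative. Dolgopyat and Sarig \cite{DS2,DS3} proved that, for piecewise smooth $f$ and almost every $(\alpha,x)$, no centering and no unbounded scaling produce a non-degenerate limit. Fr\"uhwirth and Hauke \cite{FH} extended this to all $x$. For $\{y\}-\frac12$, a Cauchy limit reappears when both $n$ and $\alpha$ are random \cite{DS3}.

For sums of independent random variables, a similar failure is repaired by giving the time $n$ the weight $1/n$. This is the almost sure central limit theorem of Brosamler \cite{Br} and Schatte \cite{Sch}. Dolgopyat and Sarig showed that this remedy fails for rotations (see \cite{DS1,DS3} and the introduction of \cite{FH}). Their work leaves open whether slower weights, such as $1/(n\log n)$, yield an almost sure limit theorem. We answer this question.

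To state the answer, we need some terminology. A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that contains the derivative of each of its elements. Every element has a limit in $[-\infty,\infty]$. Every Hardy field can be enlarged to contain $\R$, the germ $x$, and the logarithms of its positive elements (see \cite{Bos}). We take our weights from Hardy fields, as in \cite{BMR}.

\begin{Definition}
A \emph{Hardy weight} is an element $W$ of a Hardy field such that $W(x)\to\infty$ and $w:=W'$ is positive and non-increasing. A real sequence $(x_n)$ has \emph{$w$-distribution} $\nu$, where $\nu$ is a probability measure, if
\begin{equation}\label{emp}
\frac1{W(N)}\sum_{n\le N}w(n)\,\delta_{x_n}
\end{equation}
converges weakly to $\nu$ as $N\to\infty$.
\end{Definition}

Finitely many initial terms may be omitted from \eqref{emp}. Note that $\sum_{n\le N}w(n)=W(N)+O(1)$.

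We also need the scale of the limit law. For $f\in BV_0$ let $\kappa=df$, a finite signed measure on $\T$. Its atoms are the \emph{jumps} of $f$. Let $\phi$ be Euler's function, let $B(y)=\frac12(\{y\}^2-\{y\})$, and define
\begin{equation}\label{sigma}
G_q(v)=\int_\T\bigl(B(qt)-B(qt-v)\bigr)\,d\kappa(t),\qquad
\sigma(f)=\lim_{Q\to\infty}\frac\pi Q\sum_{q\le Q}\frac{\phi(q)}q\int_\T|G_q(v)|\,dv .
\end{equation}
By Lemma \ref{lem:sigma}, the limit exists, and it is positive when $f$ has a jump. Our main result is the following.

\begin{Theorem}\label{main}
Let $f\in BV_0$ have at least one jump, and let $W$ be a Hardy weight. The following are equivalent:
\begin{enumerate}
\item For almost every $\alpha$, the sequence $x_n=S_n(f,\alpha)/\log n$ has $w$-distribution $\mathfrak C_{\sigma(f)}$.
\item For a set of $\alpha$ of positive measure, the corresponding measures \eqref{emp} form a tight sequence.
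\item $W$ satisfies
\begin{equation}\label{crit}
\lim_{x\to\infty}\frac{\log W(x)\,\log\log\log x}{\log\log x}=0 .
\end{equation}
\end{enumerate}
The exceptional null set in (1) can be chosen independently of $W$.
\end{Theorem}

\begin{Example}
\begin{enumerate}
\item $W(x)=\log\log x$ satisfies \eqref{crit}, so the limit theorem holds for $w(n)=1/(n\log n)$.
\item $W(x)=(\log x)^c$ does not satisfy \eqref{crit} for any $c>0$.
\item $W(x)=\exp\bigl(\log\log x/(\log\log\log x)^{c}\bigr)$, $c>0$, satisfies \eqref{crit} exactly when $c>1$.
\end{enumerate}
\end{Example}

Here is one of the consequences derived in Section \ref{sec:app}.

\begin{Theorem}[cf. Corollary \ref{cor:disc}]
Let $0<t<1$ and $\Delta_n=\#\{k\le n:\{k\alpha\}<t\}-nt$. For almost every $\alpha$ and every $y\in\R$,
\[
\lim_{N\to\infty}\frac1{\log\log N}\sum_{\substack{2\le n\le N\\ 2\pi\Delta_n\le y\log n}}\frac1{n\log n}=\frac12+\frac1\pi\arctan y .
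\]
\end{Theorem}

The proof first replaces $S_n$ by a sum of cotangents in $\alpha$. If all residues had the same sign, this sum would be exactly Cauchy distributed. That fact goes back to Boole \cite{Boo}; see also \cite{PW,AW,NN}. We handle residues of both signs with Green's formula, and the resulting estimate is precise enough to be conditioned on short intervals of $\alpha$. We then discard the remote past, as is customary in almost sure limit theory \cite{BC}, and apply an exponential inequality in the time $\log\log n$. The factor $\log\log\log x$ in \eqref{crit} has the same origin as the logarithmic windows in the Erd\H os--R\'enyi law \cite{ER}. A related critical behavior of weights for independent summands was found by H\"ormann \cite{Ho}.

The paper is organized as follows. Section \ref{sec:prelim} contains the reduction to cotangent sums and the estimates for them. Theorem \ref{main} is proved in Section \ref{sec:main}. Section \ref{sec:app} treats explicit examples, joint laws, and shorter ranges of time.

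\section{Preliminaries}\label{sec:prelim}

This section assembles the tools for the proof of Theorem \ref{main}. We write $e(y)=e^{2\pi iy}$ and $\hat\kappa(m)=\int e(-mt)\,d\kappa(t)=2\pi im\hat f(m)$. The distance from $y$ to $\Z$ is $\|y\|$. The symbols $\mathbb P$ and $\E$ refer to Lebesgue measure on $\T$.

\subsection{Continued fractions}

Let $a_i$ be the partial quotients of an irrational $\alpha$, and let $q_i$ be the denominators of its convergents. We call $\alpha$ \emph{typical} if $a_1+\dots+a_k=O(k^{3/2})$. Almost every $\alpha$ is typical (combine \cite{DV} with the Borel--Bernstein theorem).

For a function $g$ of bounded variation, the Denjoy--Koksma inequality states that
\[ \sum_{k=1}^{q_i}g(y+k\alpha)=q_i\int_\T g+O(\Var g) \]
uniformly in $y$ and $i$. The greedy algorithm splits an interval of $n$ integers into blocks of lengths $q_i\le n$, with at most $a_{i+1}$ blocks of length $q_i$. Since $q_i$ grows at least exponentially, a typical $\alpha$ satisfies
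\begin{equation}\label{koksma}
\Bigl|\sum_{k=1}^ng(y+k\alpha)-n\int_\T g\Bigr|\ll_\alpha(\log 2n)^{3/2}\Var g
\end{equation}
and
\begin{equation}\label{dioph}
m\|m\alpha\|\gg_\alpha(\log 2m)^{-3/2}\qquad(m\ge1).
\end{equation}

\subsection{The scale of the limit law}

The Fourier series of $B$ gives
\begin{equation}\label{Gq}
G_q(v)=\sum_{l\ne0}\frac{\hat\kappa(lq)\,(1-e(lv))}{4\pi^2l^2}.
\end{equation}
By Wiener's theorem, the mean value of $|\hat\kappa(q)|^2$ over $q\in\N$ is the sum of the squares of the jumps of $f$. Hence, if $f$ has a jump, then for some $c>0$ the set
\begin{equation}\label{Qset}
\mathcal Q=\{q\in\N:|\hat\kappa(q)|\ge c\}
\end{equation}
has positive lower density.

\begin{Lemma}\label{lem:sigma}
For every $f\in BV_0$ the limit in \eqref{sigma} exists. It is positive if $f$ has a jump. Moreover, for almost every $u\in\T$,
\begin{equation}\label{goodu}
\lim_{Q\to\infty}\frac\pi Q\sum_{q\le Q}\frac{\phi(q)}q|G_q(qu)|=\sigma(f).
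\end{equation}
\end{Lemma}

\begin{proof}
Put $g_q=\int|G_q|$. By \eqref{Gq} and Wiener's theorem, removing the continuous part of $\kappa$ changes $g_q$ by a sequence whose absolute value has mean zero. If $\kappa$ is carried by the points $t_1,t_2,\dots$, then $g_q$ is a continuous function of $(qt_1,qt_2,\dots)\in\T^{\N}$. So in all cases $g_q$ has a mean value along the multiples of each $d$. The identity $\phi(q)/q=\sum_{d\mid q}\mu(d)/d$ and dominated convergence now show that the limit exists.

By \eqref{Gq}, $g_q\ge|\hat\kappa(q)|/4\pi^2$. The averages of $q/\phi(q)$ are bounded, so $\phi(q)/q$ is bounded below on a subset of $\mathcal Q$ of positive lower density. This proves positivity.

The functions $|G_q|$ are uniformly bounded and uniformly Lipschitz. They are therefore approximated, uniformly in $q$, by their Fej\'er means of a fixed order. Thus \eqref{goodu} reduces to the claim that $Q^{-1}\sum_{q\le Q}z_qe(hqu)\to0$ almost everywhere whenever $h\neq0$ and $(z_q)$ is bounded. This average has mean square $O(1/Q)$. It therefore tends to zero almost everywhere along the squares $Q=k^2$, and by boundedness along all $Q$.
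\end{proof}

\subsection{Reduction to cotangent sums}

In this subsection we show that, after averaging over $n$, the point $n\alpha$ may be replaced by a free variable $u$.

Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. For real $s\ge10$ put $M_s=e^s/s^4$ and
\begin{equation}\label{Cs}
C_s(\alpha,u)=\sum_{m\ge1}\chi\Bigl(\frac m{M_s}\Bigr)\frac{b_m(u)}m\cot\pi m\alpha,\qquad
b_m(u)=\frac1{2\pi}\re\bigl(\hat\kappa(m)(1-e(mu))\bigr).
\end{equation}
For a fixed $\xi>0$ and integers $j\ge3$ define
\begin{equation}\label{AZ}
A_j(\alpha)=\sum_{j\le\log\log n<j+1}\frac{e^{i\xi S_n/\log n}}{n\log n},\qquad
Z_j(\alpha,u)=\sum_{\substack{s\in\N\\ e^j\le s<e^{j+1}}}\frac{e^{i\xi C_s(\alpha,u)/s}}s .
\end{equation}

\begin{Proposition}\label{prop:reduce}
If $\alpha$ is typical, then $A_j(\alpha)-\int_\T Z_j(\alpha,u)\,du\to0$ as $j\to\infty$.
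\end{Proposition}

\begin{proof}
Implied constants may depend on $f$, $\alpha$ and $\xi$. We may assume that $f(y)=\frac12(f(y+)+f(y-))$ everywhere, since this changes $S_n$ by $O(1)$. Then $f(y)=-\int\psi(y-t)\,d\kappa(t)$, where $\psi(y)=\{y\}-\frac12$ off $\Z$ and $\psi=0$ on $\Z$.

Let $s$ be a large integer, let $M=M_s$, and let $e^s\le n<e^{s+1}$. A subscript $M$ will denote convolution with $M\hat\chi(M\,\cdot)$, so that $f_M(y)=\sum_m\chi(m/M)\hat f(m)e(my)$. The supremum and the variation of $f_M$ are $O(1)$. The identity
\[ \sum_{k=1}^ne(k\beta)=(e(n\beta)-1)\Bigl(\frac12+\frac{\cot\pi\beta}{2i}\Bigr) \]
gives $S_n(f_M,\alpha)=C_s(\alpha,n\alpha)+O(1)$.

The function $\hat\chi$ is even, decays rapidly and has integral $1$, and $\psi$ is linear between integers. Hence $|\psi-\psi_M|(y)\ll(1+M\|y\|)^{-2}$. It follows that the sum of $|f-f_M|$ over any $\frac1{2M}$-separated set is $O(1)$. Let $q_r\le M<q_{r+1}$. Split $\{1,\dots,n\}$ greedily into blocks of lengths $q_i$ with $i\ge r$ and a remainder of fewer than $q_r$ consecutive integers. The points $k\alpha$ from the remainder are $\frac1{2M}$-separated. Applying the Denjoy--Koksma inequality to $f-f_M$ on the blocks, we obtain
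\begin{equation}\label{tail}
S_n=C_s(\alpha,n\alpha)+O(1+R_s),\qquad R_s=\sum_{i:\ q_{i+1}>M_s,\ q_i\le e^{s+1}}a_{i+1}.
\end{equation}
As $s$ runs over $[e^j,e^{j+1})$, only indices $i\ll e^j$ occur in $R_s$. Each occurs for $O(j+\log a_{i+1})=O(j)$ values of $s$. Hence
\[ \sum_{e^j\le s<e^{j+1}}\frac{1+R_s}{s^2}\ll je^{-j/2}. \]
Also, $S_n/\log n=S_n/s+O(s^{-1/2})$ by \eqref{koksma}. With $g_s(u)=e^{i\xi C_s(\alpha,u)/s}$, these estimates and \eqref{tail} give
\begin{equation}\label{Aj}
A_j(\alpha)=\sum_{e^j\le s<e^{j+1}}\frac1s\sum_{e^s\le n<e^{s+1}}\frac{g_s(n\alpha)}n+o(1).
\end{equation}

By \eqref{dioph}, the points $m\alpha$ with $0\le m\le M$ are at mutual distances $\gg1/(Ms^{3/2})$. Therefore
\[ \Var g_s\ll\frac1s\sum_{m\le M}\frac1{\|m\alpha\|}\ll Ms^{3/2}. \]
By \eqref{koksma} and partial summation, the inner sum in \eqref{Aj} equals $\int g_s+O(Ms^3e^{-s})=\int g_s+O(1/s)$.
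\end{proof}

\subsection{Distribution of cotangent sums on short intervals}

The main result of this subsection is Theorem \ref{thm:cot}, a conditional Cauchy limit law with an error term.

For $1\le Q\le M$, let $\mathcal G(Q,M)$ be the set of real sequences $\gamma=(\gamma_q)_{q\ge1}$ such that $|\gamma_q|\le\min(1,q/Q)$ for all $q$ and $\gamma_q=0$ for $q>M$. For such a sequence put
\[
H_\gamma(z)=-\sum_q\frac{\gamma_q}{q^2}\sum_{\substack{p\bmod q\\(p,q)=1}}\cot\pi\Bigl(z-\frac pq\Bigr),\qquad
\mass(\gamma)=\sum_q|\gamma_q|\frac{\phi(q)}{q^2}.
\]
The positive and negative parts $\gamma^\pm$ also lie in $\mathcal G(Q,M)$, and $\mass(\gamma)\ll\log 2M$. For $z=x+iy$ with $y>0$, the partial fraction expansion of the cotangent gives
\begin{equation}\label{pf}
H_\gamma'(z)=\frac1\pi\sum\frac{\gamma_q}{(qz-p)^2},\qquad
\im H_\gamma(z)=\frac1\pi\sum\frac{\gamma_q\,y}{|qz-p|^2},
\end{equation}
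where both sums run over coprime $p\in\Z$ and $q\ge1$. Its Fourier expansion gives
\begin{equation}\label{fe}
H_\gamma(z)=i\sum_q\gamma_q\frac{\phi(q)}{q^2}+2i\sum_{h\ge1}e(hz)\sum_q\frac{\gamma_qc_q(h)}{q^2},
\end{equation}
where $c_q(h)$ is the Ramanujan sum. Recall that $|c_q(h)|\le(q,h)$. Since $\sum|\gamma_q|q^{-2}\ll Q^{-1/2}$, we get
\begin{equation}\label{high}
H_\gamma(z)=i\,\mass(\gamma)+O(y^{-2}Q^{-1/2})\qquad\text{if }\gamma\ge0 .
\end{equation}
If $d(h)$ denotes the number of divisors of $h$, then for every $R>0$,
\begin{equation}\label{ram}
\sum_{q>R}\frac{|c_q(h)|}{q^2}\le\sum_{k\mid h}\frac1k\sum_{l>R/k}\frac1{l^2}\le\frac{2d(h)}R .
\end{equation}
Finally, let $\mathcal E_M\subset\T$ be the set of points within $M^{-3}$ of a fraction with denominator at most $M$. Estimating term by term, we find that
\begin{equation}\label{flat}
\mathbb P(\mathcal E_M)\le 2/M,\qquad |H_\gamma'(z)|\ll M^7\quad\text{if }|z-x|\le\tfrac12M^{-3}\text{ for some real }x\notin\mathcal E_M .
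\end{equation}

The next lemma is a consequence of Boole's observation.

\begin{Lemma}\label{lem:weak}
Let $\gamma\in\mathcal G(Q,M)$, and let $I$ be an interval with $Q^{-1/10}\le|I|\le1$. Then
\[ \mathbb P\bigl(|H_\gamma|>\lambda\,\big|\,I\bigr)\ll\lambda^{-1}\log 2M\qquad(\lambda>0). \]
\end{Lemma}

\begin{proof}
We may assume $\gamma\ge0$. For $t\ge0$, the function $e^{itH_\gamma}$ is holomorphic and, by \eqref{pf}, bounded in the upper half-plane. Its integral against the Poisson measure at $z$ is therefore $e^{itH_\gamma(z)}$. So under this measure $H_\gamma$ is a Cauchy variable with center $\re H_\gamma(z)$ and scale $\im H_\gamma(z)$. Take $z$ at height $|I|$ above the midpoint of $I$. Then the Poisson density is $\gg1/|I|$ on $I$, and $|H_\gamma(z)|\ll\log 2M$ by \eqref{high}.
\end{proof}

\begin{Theorem}\label{thm:cot}
Let $\xi>0$, $L\ge2$, $t=\xi/L$ and $\gamma\in\mathcal G(Q,e^L)$. Let $\F$ be generated by a partition of $\T$ into intervals of length at least $Q^{-1/10}$. Then
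\[
\E\,\bigl|\E[e^{itH_\gamma}\mid\F]-e^{-t\mass(\gamma)}\bigr|\ll_\xi L^{-1/2}\log L+Q^{-1/20}.
\]
\end{Theorem}

\begin{proof}
Write $M=e^L$, $y_0=M^{-8}$ and $H_\pm=H_{\gamma^\pm}$. Define
\[ F(z)=\exp\bigl(it(H_+(z)-\overline{H_-(z)})\bigr). \]
On the real line $F=e^{itH_\gamma}$. In the upper half-plane,
\begin{equation}\label{lap}
|F|=e^{-t(\im H_++\im H_-)}\le1,\qquad \Delta F=4t^2H_+'\overline{H_-'}\,F .
\end{equation}
The point of the proof is that $H_+$ and $H_-$ have no common pole, which makes $F$ almost harmonic. We claim that
\begin{equation}\label{claim}
\int_\T y^2|\Delta F(x+iy)|\,dx\ll L^{-3/2}\log L\qquad(y_0\le y\le1).
\end{equation}

Fix such a $y$ and put $R=L^2y^{-1/2}$. By \eqref{fe}, \eqref{ram} and Parseval's identity, the part of $yH_\pm'$ coming from $q>R$ has mean square in $x$
\[ \ll\frac{y^2}{R^2}\sum_{h\ge1}h^2d(h)^2e^{-4\pi hy}\ll\frac{\log^3(2/y)}{yR^2}\ll1 . \]
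By \eqref{pf}, the remaining part of $yH'_\pm$ is $\pi^{-1}\sum\gamma_q^\pm\omega^{-2}$. Here $\omega=(qz-p)/\sqrt y$ runs over the primitive vectors of the unimodular lattice $(\Z z+\Z)/\sqrt y$ with $0<\im\omega\le L^2$.

A convex set of area $V$ containing $0$ contains $O(1+V)$ of these vectors. Indeed, order them by argument. Consecutive ones span with $0$ non-overlapping triangles of area at least $\frac12$. Thus there are $O(\min(4^k,2^kL^2))$ vectors with $|\omega|\le2^k$, and the vectors with $|\omega|\ge1$ contribute $O(\log L)$ in total.

At most one of the vectors has $|\omega|<1$. Put $V_\pm=\gamma_q^\pm/(\pi|\omega|^2)$ for this vector, and $V_\pm=0$ if there is none. We have shown that
\[ y|H_\pm'|\le V_\pm+U,\qquad V_+V_-=0,\qquad\int_\T U^2\,dx\ll\log^2L, \]
for some function $U\ge0$. Let $V=V_++V_-$. By \eqref{pf} and \eqref{lap}, $|F|\le e^{-tV}$. Hence
\[ y^2|\Delta F|\le4t^2\bigl(U\min(V,1/t)+U^2\bigr). \]
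If $V>\lambda$, then $|qz-p|^2<y/\lambda$ for some $p$ and $q$. This forces $q<(\lambda y)^{-1/2}$ and $\|qx\|<(y/\lambda)^{1/2}$. The set of such $x$ has measure at most $2/\lambda$, so $\int\min(V,1/t)^2\,dx\le4/t$. Now \eqref{claim} follows from the Cauchy--Schwarz inequality.

For $y\ge1$ we have $H'_\pm\ll e^{-2\pi y}$ by \eqref{fe}. Since $\log(1/y_0)=8L$, we conclude that
\begin{equation}\label{total}
\int_{y_0}^\infty\!\!\int_\T y\,|\Delta F|\,dx\,dy\ll L^{-1/2}\log L .
\end{equation}

Let $Y=Q^{-1/5}$, and let $P_Y(v)=Y/\pi(v^2+Y^2)$ be the Poisson kernel. In the half-plane $\im z\ge y_0$, the function $F$ is smooth and bounded, and $\Delta F$ decays exponentially in $y$. So $F$ is the Poisson integral of its boundary values minus the Green potential of $\Delta F$. The Green function with pole at height $y$ has integral $\min(Y,y-y_0)\le y$ along the line at height $y_0+Y$. By periodicity and \eqref{total},
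\[ \bigl\|P_Y*F(\cdot+iy_0)-F(\cdot+iy_0+iY)\bigr\|_{L^1(\T)}\ll L^{-1/2}\log L . \]
By \eqref{flat}, $\|F(\cdot+iy_0)-e^{itH_\gamma}\|_{L^1(\T)}\ll1/M$. By \eqref{high}, $F(x+iy_0+iY)=e^{-t\mass(\gamma)}+O(Q^{-1/10})$. Therefore
\[ \bigl\|P_Y*e^{itH_\gamma}-e^{-t\mass(\gamma)}\bigr\|_{L^1(\T)}\ll L^{-1/2}\log L+Q^{-1/10}. \]
It remains to remove $P_Y$. If $|g|\le1$ and $I$ is an interval of the partition, then
\[ \frac1{|I|}\Bigl|\int_I(g-P_Y*g)\Bigr|\le2\int_\R P_Y(v)\min\Bigl(1,\frac{|v|}{|I|}\Bigr)dv\ll\Bigl(\frac Y{|I|}\Bigr)^{1/2}\le Q^{-1/20}. \qedhere \]
\end{proof}

These results apply to the increments of the sums \eqref{Cs}.

\begin{Lemma}\label{lem:incr}
Suppose that $|\kappa|(\T)\le1$ and that $u$ satisfies \eqref{goodu}. For $10\le s'\le s$ there is $\gamma\in\mathcal G(M_{s'}/2,e^s)$ such that $C_s(\cdot,u)-C_{s'}(\cdot,u)=-H_\gamma$. Moreover,
\[ \mass(\gamma)=\sigma(f)(s-s')+o(s) \]
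as $s\to\infty$, uniformly in $s'$.
\end{Lemma}

\begin{proof}
Since $m\cot\pi mz=\sum_{p\bmod m}\cot\pi(z-p/m)$, the identity holds with
\[ \gamma_q=\sum_{l\ge1}\Bigl(\chi\Bigl(\frac{lq}{M_s}\Bigr)-\chi\Bigl(\frac{lq}{M_{s'}}\Bigr)\Bigr)\frac{b_{lq}(u)}{l^2}. \]
Here $|b_{lq}|\le1/\pi$, and only terms with $M_{s'}/2<lq<M_s$ occur. This gives the required bounds on $\gamma$. The terms $q\le M_{s'}$ contribute $O(1)$ to $\mass(\gamma)$. For $M_{s'}<q\le M_s$, formula \eqref{Gq} gives $\gamma_q=\pi G_q(qu)+O(q/M_s)$. By \eqref{goodu} and partial summation, $\mass(\gamma)=\sigma(f)\log(M_s/M_{s'})+o(s)$.
\end{proof}

\subsection{An exponential inequality}

We close this section with a standard estimate for sums over windows.

\begin{Lemma}\label{lem:exp}
Let $(\F_j)$ be a filtration, $D\in\N$ and $\delta>0$. For $j\ge j_0$, let $\zeta_j$ be real and $\F_j$-measurable, with $\E[e^{\zeta_j}\mid\F_{j-D}]\le e^\delta$. Let $I_J\subset[j_0,\infty)$ be finite sets of integers. Then almost surely, for all large $J$,
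\[ \sum_{j\in I_J}\zeta_j\le\delta|I_J|+2D\log J . \]
\end{Lemma}

\begin{proof}
Condition successively within each residue class modulo $D$, and combine the classes by H\"older's inequality. This gives $\E\exp\bigl(D^{-1}\sum_{j\in I_J}\zeta_j\bigr)\le e^{\delta|I_J|/D}$. By Markov's inequality, the stated bound fails with probability at most $J^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Weighted distribution of ergodic sums of a typical rotation}\label{sec:main}

We now prove Theorem \ref{main}. The sufficiency of \eqref{crit} rests on the following statement about the averages $A_j$ from \eqref{AZ}.

\begin{Theorem}\label{thm:window}
Let $f\in BV_0$ and $\xi>0$. Almost every $\alpha$ has the following property:
\begin{equation}\label{window}
\text{for each $\varepsilon>0$ there is $K\in\N$ with}\quad
\limsup_{J\to\infty}\Bigl|\frac1{\ell_J}\sum_{J\le j<J+\ell_J}A_j(\alpha)-e^{-\sigma(f)\xi}\Bigr|\le\varepsilon,
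\end{equation}
where $\ell_J=\lceil K\log J\rceil$.
\end{Theorem}

\begin{proof}
After rescaling $f$ and $\xi$, we may assume $|\kappa|(\T)\le1$. Write $\sigma=\sigma(f)$. Fix $0<\varepsilon<1$ and a point $u$ satisfying \eqref{goodu}, and regard $C_s$ and $Z_j$ as functions of $\alpha$. We will find $K$, independent of $u$, such that for almost every $\alpha$,
\begin{equation}\label{goal}
\limsup_{J\to\infty}\Bigl|\frac1{\ell_J}\sum_{J\le j<J+\ell_J}Z_j-e^{-\sigma\xi}\Bigr|\le40\varepsilon .
\end{equation}
This suffices. By Fubini's theorem, for almost every $\alpha$ the bound holds for almost every $u$. The $Z_j$ are uniformly bounded, so Fatou's lemma gives the same bound for $\int Z_j\,du$. We then apply Proposition \ref{prop:reduce} and let $\varepsilon$ run through a sequence tending to zero.

Let $\F_j$ be generated by the dyadic intervals of length $\delta_j=2^{-\lceil40e^j\rceil}$. Thus
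\[ \exp(-30e^j)\le\delta_j\le\exp(-10e^{j+1}). \]
In view of Lemma \ref{lem:incr}, this choice has two consequences.
\begin{itemize}
\item[(a)] For almost every $\alpha$ and all large $j$, each function $C_s-C_{s'}$ with $10\le s'\le s\le e^{j+1}$ has oscillation at most $e^{-j}$ on the atom of $\F_j$ containing $\alpha$. This follows from \eqref{flat} with $M=\exp(e^{j+1})$ and the Borel--Cantelli lemma.
\item[(b)] For large $k$ and all $s\ge e^k$, Lemma \ref{lem:weak} and Theorem \ref{thm:cot} apply to $C_s-C_{e^k}$ and the atoms of $\F_{k-7}$. Indeed, $Q=M_{e^k}/2$ satisfies $Q^{-1/10}\le\exp(-e^k/20)\le\delta_{k-7}$.
\end{itemize}
Let $D\in\N$, to be chosen below. For large $j$ put
\[ \widetilde Z_j=\sum_{e^j\le s<e^{j+1}}\frac1s\exp\Bigl(\frac{i\xi}s\,(C_s-C_{e^{j-D}})\Bigr). \]
Both $Z_j$ and $\widetilde Z_j$ are bounded by $2$.

\smallskip
\emph{Step 1: the averages of $\widetilde Z_j$.}
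Apply Theorem \ref{thm:cot} with $L=s$ to each term of $\widetilde Z_j$. We obtain constants $\mu_j$ such that
\[ \sum_j\E\,\bigl|\E[\widetilde Z_j\mid\F_{j-D-7}]-\mu_j\bigr|<\infty . \]
By Lemma \ref{lem:incr}, $\limsup_j|\mu_j-e^{-\sigma\xi}|\le\sigma\xi e^{-D}$. Using (a) as well, we see that almost surely
\[ \widetilde Z_j=\mu_j+X_j+o(1),\qquad X_j=\E[\widetilde Z_j\mid\F_j]-\E[\widetilde Z_j\mid\F_{j-D-7}]. \]
Here $|X_j|\le4$ and $\E[X_j\mid\F_{j-D-7}]=0$. By Hoeffding's lemma, each of the sequences $\pm\varepsilon\re X_j$ and $\pm\varepsilon\im X_j$ satisfies the hypothesis of Lemma \ref{lem:exp} with lag $D+7$ and $\delta=8\varepsilon^2$. If $K\ge2(D+7)/\varepsilon^2$, it follows that almost surely
\begin{equation}\label{step1}
\limsup_{J\to\infty}\Bigl|\frac1{\ell_J}\sum_{J\le j<J+\ell_J}\widetilde Z_j-e^{-\sigma\xi}\Bigr|\le18\varepsilon+\sigma\xi e^{-D}.
\end{equation}

\smallskip
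\emph{Step 2: the discarded part.}
For $k\ge4$ put $\eta_k=e^{-k}|C_{e^k}-C_{e^{k-1}}|$. Let $\eta_k^*(\alpha)$ be the infimum of $\eta_k$ over the irrational points of the atom of $\F_k$ containing $\alpha$. By (b) and Lemma \ref{lem:weak}, for large $k$,
\begin{equation}\label{etatail}
\mathbb P(\eta_k>\lambda\mid\F_{k-8})\ll1/\lambda\qquad(\lambda>0),
\end{equation}
with an absolute constant. Hence almost surely $\eta_k^*\le\eta_k=O(k^2)$. By (a), almost surely $\eta_k\le\eta_k^*+1$ for all large $k$.

For $\Lambda\ge1$, let $N_k$ be the number of integers $r\ge0$ with $\eta_k^*>\Lambda e^{r/2}$. This variable is $\F_k$-measurable. By \eqref{etatail}, $\mathbb P(N_k>r\mid\F_{k-8})\ll\Lambda^{-1}e^{-r/2}$. We can therefore choose $\Lambda$, depending only on $\varepsilon$, such that $\E[e^{N_k/4}\mid\F_{k-8}]\le e^\varepsilon$ for large $k$. If $K\ge100/\varepsilon$, Lemma \ref{lem:exp} shows that almost surely, for large $J$,
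\begin{equation}\label{Nk}
\sum_{J-7\log J\le k<J+\ell_J}N_k\le4\varepsilon(\ell_J+7\log J)+64\log J\le5\varepsilon\ell_J .
\end{equation}

Call an index $i$ \emph{bad} if $\eta^*_{i-r}>\Lambda e^{r/2}$ for some $0\le r\le i-4$. Since $\eta_k^*=O(k^2)$, such an $r$ is at most $5\log i$ when $i$ is large. Each $k=i-r$ accounts for at most $N_k$ bad indices. So by \eqref{Nk}, the index $j-D$ is bad for at most $5\varepsilon\ell_J$ values of $j\in[J,J+\ell_J)$.

If $i=j-D$ is large and not bad, then
\[ e^{-i}|C_{e^i}|\le\sum_{r\ge0}e^{-r}(\Lambda e^{r/2}+1)+o(1)\le5\Lambda, \]
and so $|Z_j-\widetilde Z_j|\le10\Lambda\xi e^{-D}$. For the other $j$ we use $|Z_j-\widetilde Z_j|\le4$. Thus, almost surely,
\begin{equation}\label{step2}
\limsup_{J\to\infty}\frac1{\ell_J}\sum_{J\le j<J+\ell_J}|Z_j-\widetilde Z_j|\le20\varepsilon+10\Lambda\xi e^{-D}.
\end{equation}

Now choose $D$ with $(\sigma+10\Lambda)\xi e^{-D}\le\varepsilon$, and then choose $K$ as required in the two steps. None of these choices depends on $u$. Adding \eqref{step1} and \eqref{step2} gives \eqref{goal}.
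\end{proof}

The necessity of \eqref{crit} comes from the long-lasting effect of a single good rational approximation. As in \cite{DS2,FH}, we look for such approximations with denominators in a set of positive lower density. We use the following theorem of Duffin and Schaeffer \cite{DuS}, in the form employed in \cite{FH}. Suppose that $\mathcal Q\subset\N$ has positive lower density, and that $\Psi$ is positive and decreasing with $\sum\Psi(q)=\infty$. Then for almost every $\alpha$ there are infinitely many coprime pairs $p\in\Z$, $q\in\mathcal Q$ with $|q\alpha-p|<\Psi(q)$.

\begin{Lemma}\label{lem:large}
Let $f\in BV_0$ have a jump. There is $c_1>0$ such that, for almost every $\alpha$, infinitely many $q$ have the following property: every interval of $q^5$ positive integers contains at least $c_1q^5$ integers $n$ with
\[ |S_n|\ge c_1\log q\,\log\log q . \]
\end{Lemma}

\begin{proof}
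We may assume that $\alpha$ is typical. Apply the theorem just quoted to the set \eqref{Qset}, with $\Psi(q)=1/(q\log q\log\log q)$. By Legendre's criterion, the large $q$ so obtained are denominators of convergents. Put $\theta=\|q\alpha\|$ and $\beta=1/(q\theta)$. By \eqref{dioph},
\[ \log q\,\log\log q\le\beta\ll_\alpha(\log q)^{3/2}. \]
Let $h=q\lfloor\beta/2\rfloor$ and $g(y)=\sum_{k=1}^hf(y+k\alpha)$. Then $h\le q^2$ and $\frac14\le h\theta\le\frac12$. The Denjoy--Koksma inequality gives $|g|\ll_f\beta$, while
\[ |\hat g(q)|=\frac{|\hat\kappa(q)|}{2\pi q}\cdot\frac{\sin\pi h\theta}{\sin\pi\theta}\gg_f\beta . \]
The function $g(y)e(-qy)$ has variation $O(q^2)$. Let $I$ be any interval of $q^5$ positive integers. By \eqref{koksma}, the average of $g(n\alpha)e(-qn\alpha)$ over $n\in I$ is $\hat g(q)+o(1)$, uniformly in $I$. Since $|g|\ll_f\beta$, it follows that $|g(n\alpha)|\gg_f\beta$ for $\gg_fq^5$ integers $n\in I$.

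Now $g(n\alpha)=S_{n+h}-S_n$, so for each such $n$ one of $|S_n|$ and $|S_{n+h}|$ is $\gg_f\beta$. Each integer arises in this way at most twice, and at most $h$ of them lie outside $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau=\log\log x$ and
\[ \rho=\frac{d\log W}{d\tau}=\frac{w(x)\,x\log x}{W(x)}. \]
The function $\rho\log\tau$ lies in a Hardy field, so it has a limit in $[0,\infty]$. By L'Hospital's rule, this is also the limit in \eqref{crit}.

$(3)\Rightarrow(1)$: We have $\rho=o(1/\log\tau)$. Since $\int^\infty\rho\,d\tau=\infty$, and elements of a Hardy field are eventually comparable, $\rho\ge\tau^{-2}$ eventually. Hence $\log\rho/\log\tau$ is bounded. The function $\tau\,d(\log\rho)/d\tau$ has a limit, which is then finite by L'Hospital's rule. So the function $\widetilde w(x)=w(x)\,x\log x=\rho W$ satisfies
\begin{equation}\label{slow}
\frac{d\log\widetilde w}{d\tau}=\rho+O(1/\tau)=o(1/\log\tau).
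\end{equation}

By Theorem \ref{thm:window} and Fubini's theorem, almost every $\alpha$ satisfies \eqref{window} for almost every $\xi>0$. This condition on $\alpha$ does not involve $W$. Fix such $\alpha$ and $\xi$, let $\varepsilon>0$, and take $K$ from \eqref{window}. Divide the $\tau$-axis into consecutive windows $[J,J+\ell_J)$. By \eqref{slow}, on each window $w(n)$ is a constant multiple of $(1+o(1))/(n\log n)$. The window containing $\log\log N$ has total weight
\[ \ll_K\widetilde w(N)\log\log\log N=o(W(N)). \]
Summing over the windows gives
\[ \limsup_{N\to\infty}\Bigl|\frac1{W(N)}\sum_{n\le N}w(n)e^{i\xi S_n/\log n}-e^{-\sigma(f)\xi}\Bigr|\le\varepsilon . \]
Negative $\xi$ are handled by conjugation. So the Fourier transforms of the measures \eqref{emp} converge to $e^{-\sigma(f)|\xi|}$ for almost every $\xi$. By dominated convergence, the integrals of Schwartz functions converge as well. The total masses tend to $1$, and (1) follows.

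$(1)\Rightarrow(2)$ is immediate.

$(2)\Rightarrow(3)$: Suppose that \eqref{crit} fails. Then $\rho\ge c_2/\log\tau$ eventually, for some $c_2>0$. Let $\alpha$ and a large $q$ be as in Lemma \ref{lem:large}, and put
\begin{equation}\label{Nq}
N=\bigl\lfloor\exp\bigl(\log q\,\sqrt{\log\log q}\,\bigr)\bigr\rfloor .
\end{equation}
Let $E$ be the set of $n\le N$ with $|S_n|/\log n\ge c_1\sqrt{\log\log q}$. For an integer $N'\in[q^5,N]$, split $(N',N]$ into blocks of length $q^5$. Since $w$ is non-increasing, the weight of $E$ in a complete block is at least $c_1$ times the increment of $W$ over the next block. Hence
\begin{equation}\label{escape}
\sum_{n\in E,\ n>N'}w(n)\ge c_1\bigl(W(N)-W(N'+q^5)\bigr).
\end{equation}
Take $N'=q^5$. We have
\[ \log\frac{W(N)}{W(2q^5)}\ge c_2\,\frac{\log\log N-\log\log(2q^5)}{\log\log\log N}=\frac{c_2}2+o(1). \]
So for large $q$ the measure \eqref{emp} gives mass at least $c_1(1-e^{-c_2/3})$ to $\{|y|\ge c_1\sqrt{\log\log q}\}$. This happens for infinitely many $q$. Thus tightness fails for almost every $\alpha$.
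\end{proof}

\section{Applications}\label{sec:app}

We evaluate $\sigma(f)$ in the classical cases in Subsection \ref{sub:disc}. Subsections \ref{sub:joint} and \ref{sub:short} contain two further consequences of Theorem \ref{thm:window}. In the first two subsections, $W$ is a Hardy weight satisfying \eqref{crit}.

\subsection{Discrepancy and sums of fractional parts}\label{sub:disc}

For orbits starting at $0$, the scale of the local discrepancy turns out not to depend on the interval $[0,t)$.

\begin{Corollary}\label{cor:disc}
Let $0<t<1$, and let $x$ be irrational. For almost every $\alpha$, each of the sequences
\[
\frac{2\pi}{\log n}\bigl(\#\{k\le n:\{k\alpha\}<t\}-nt\bigr),\qquad
\frac{2\pi}{\log n}\sum_{k\le n}\bigl(\{k\alpha\}-\tfrac12\bigr),
\]
\[
\frac{\pi}{\log n}\sum_{k\le n}(-1)^{\lfloor k\alpha\rfloor},\qquad
\frac{4\pi}{\log n}\sum_{k\le n}\bigl(\{x+k\alpha\}-\tfrac12\bigr)
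\]
has $w$-distribution $\mathfrak C_1$.
\end{Corollary}

\begin{proof}
For any $f\in BV_0$, formula \eqref{Gq} and the identity $\sum_{q\mid m}\phi(q)=m$ give
\[
\pi\sum_{q\le Q}\frac{\phi(q)}{q^2}\int_\T G_q=\frac1{2\pi}\sum_{m\le Q}\frac{\re\hat\kappa(m)}m+O(1)=\Bigl(\frac{\kappa(\{0\})}{2\pi}+o(1)\Bigr)\log Q .
\]
So $\sigma(f)=|\kappa(\{0\})|/2\pi$ whenever the $G_q$ are all non-negative or all non-positive.

Let $0\le v\le1$. For $f=1_{[0,t)}-t$ one computes $G_q(v)=\min(\{qt\},v)-\{qt\}v\ge0$. For $f=\{\cdot\}-\frac12$ one has $G_q(v)=B(v)\le0$. In both cases $\sigma(f)=1/2\pi$. The third sequence is the first one with $t=\frac12$ and with $\alpha/2$ in place of $\alpha$.

For $f=\{x+\cdot\}-\frac12$ we have $|G_q(v)|=|B(qx)-B(qx+v)|$. The sequence $(qx)$ is uniformly distributed along every arithmetic progression. Hence
\[ \sigma(f)=\frac6\pi\iint_{\T^2}|B(y)-B(y')|\,dy\,dy'=\frac6\pi\cdot\frac1{24}=\frac1{4\pi}. \]
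It remains to apply Theorem \ref{main}.
\end{proof}

In particular, for almost every $\alpha$, each of these sums is positive on a set of $n$ of density $\frac12$ with respect to the weights $1/(n\log n)$.

\subsection{Joint distribution of several ergodic sums}\label{sub:joint}

The definition of $w$-distribution applies without change to sequences in $\R^r$.

\begin{Theorem}
Let $f_1,\dots,f_r\in BV_0$. For almost every $\alpha$, the vectors $(S_n(f_1,\alpha),\dots,S_n(f_r,\alpha))/\log n$ have a $w$-distribution. It is the symmetric stable law with characteristic function
\[ \exp\bigl(-\sigma(\xi_1f_1+\dots+\xi_rf_r)\bigr). \]
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:window} to $\xi_1f_1+\dots+\xi_rf_r$ with $\xi=1$, and argue as in the proof of $(3)\Rightarrow(1)$. Neither step uses the presence of a jump. By Fubini's theorem, for almost every $\alpha$ the Fourier transforms of the weighted measures converge to the stated function almost everywhere on $\R^r$. This function is continuous, because $\sigma$ is a seminorm by \eqref{sigma}. L\'evy's continuity theorem, which holds under almost everywhere convergence, completes the proof.
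\end{proof}

\subsection{Shorter ranges of time}\label{sub:short}

Finally, we determine how long an orbit must be observed before the Cauchy law appears. Given $1\le\lambda(N)\le\log\log N$, let $\nu_N$ be the probability measure proportional to
\[ \sum_{\log\log N-\lambda(N)<\log\log n\le\log\log N}\frac1{n\log n}\,\delta_{S_n/\log n}. \]

\begin{Theorem}
Let $f\in BV_0$ have a jump. For almost every $\alpha$ the following hold.
\begin{enumerate}
\item If $\lambda(N)/\log\log\log N\to\infty$, then $\nu_N$ converges weakly to $\mathfrak C_{\sigma(f)}$.
\item If $\lambda(N)=c\log\log\log N$ for some constant $c>0$ and all large $N$, then $(\nu_N)$ is not tight.
\end{enumerate}
\end{Theorem}

\begin{proof}
For (1), the range of $\log\log n$ is a union of windows $[J,J+\ell_J)$, apart from a set of length $O_K(\log\log\log N)=o(\lambda(N))$. So \eqref{window} gives convergence of the Fourier transforms almost everywhere, and we conclude as before.

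For (2), take $N$ from \eqref{Nq} and apply \eqref{escape} with $W(x)=\log\log x$. Choose for $N'$ the least integer that is at least $q^5$ and lies in the range of summation. Then $\log\log N-\log\log N'\ge(\min(c,\frac12)+o(1))\log\log\log N$. Hence the $\nu_N$-measure of $\{|y|\ge c_1\sqrt{\log\log q}\}$ stays bounded below along these $N$.
\end{proof}

\end{document}
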